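\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[Classification of monotypic polytopes]{Every monotypic polytope is built from segments, polygons and twisted cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the monotypic polytopes of McMullen, Schneider and Shephard in every dimension. Up to affine maps and parallel displacement of facets, they arise from products of segments, polygons and twisted cubes by two explicit operations. It follows that they are combinatorially products of simplices and wedges over polygons, and that they satisfy Hadwiger's illumination conjecture. We also list all finite point sets in $\R^d$ that have only one triangulation.
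\end{abstract}

\maketitle

\section{Introduction}
A polytope $P\subset\R^n$ is \emph{monotypic} when its set $N(P)$ of outer facet normals fixes its combinatorial type.\footnote{That is, any polytope with these normals is combinatorially equivalent to $P$, with facets of equal normal corresponding. All polytopes are full-dimensional, and the length of a normal plays no role.} The notion is due to McMullen, Schneider and Shephard \cite{mss}, who proved that it describes exactly the polytopes $P$ for which each nonempty intersection $P\cap(P+t)$ is homothetic to a Minkowski summand of $P$. They also introduced the smaller class of strongly monotypic polytopes. Bui \cite{bui-generating} confirmed their conjecture that this smaller class consists of the generating polytopes, for which $P\cap(P+t)$ is itself a summand.

These results, and the criteria in terms of normals given in \cite{mss,bui-generating}, tell us how to test a polytope. They leave open which polytopes pass the test. The three-dimensional case was studied in \cite{mss}, where it is also shown that a centrally symmetric monotypic polytope is a product of segments and polygons. The normals of strongly monotypic polytopes were investigated further in \cite{bui-char,bui-hadwiger}, and \cite{bui-hadwiger} surveys what is known about them in $\R^3$. To our knowledge, the monotypic polytopes have not been determined in any dimension $n\ge4$. Here we determine them in all dimensions.

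We need one family of polytopes and two operations. For $\ell\ge3$ and $0<q<1$, the \emph{twisted cube} is
\[
	\{x\in\R^\ell: 0\le x_i\le 1+qx_{i+1}\text{ for all } i\},
\]
with indices modulo $\ell$. Given a polytope $Q$, a facet inequality $\langle a,x\rangle\le h$ of $Q$, an integer $k\ge1$ and a real $c\ge0$, consider the polytope
\begin{equation}\label{eq:operation}
	\{(x,y)\in Q\times\R^k: y_1,\dots,y_k\ge0,\ \ y_1+\dots+y_k\le c+h-\langle a,x\rangle\}.
\end{equation}
For $c=0$ it is the $k$-fold \emph{wedge} over the facet, in the sense of Klee and Walkup \cite{kw}. For $c>0$ it is a deformed product \cite{az} of $Q$ and a simplex, which we call a \emph{graft} over the facet. A facet is \emph{extreme} if its normal is outside the positive hull of the other normals.

\begin{theorem}\label{thm:polytopes}
	A polytope is monotypic if and only if some affine image of it has the same normals as a polytope built in the following three steps.

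	(i) Take a product of segments, polygons and twisted cubes.

	(ii) Take wedges over some of its extreme facets.

	(iii) Apply finitely many grafts, each over an arbitrary facet of the polytope obtained so far.
\end{theorem}

In particular, all but at most $2n$ normals of a monotypic $n$-polytope lie in a union of at most $n/2$ planes. The possible combinatorial types are also few. For $j,k\ge0$, let $W(m;j,k)$ be the combinatorial type obtained from an $m$-gon by a $j$-fold and a $k$-fold wedge over two adjacent edges.

\begin{corollary}\label{cor:types}
	The combinatorial types of monotypic polytopes are exactly the products of simplices and polytopes $W(m;j,k)$ with $m\ge5$.
\end{corollary}

Bui \cite{bui-hadwiger} proved Hadwiger's illumination conjecture for strongly monotypic polytopes and proposed the monotypic ones as the next case. We settle this case, together with the case of equality.

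\begin{corollary}\label{cor:hadwiger}
	A monotypic $n$-polytope can be illuminated by $2^n$ directions, and by fewer unless it is a parallelotope.
\end{corollary}

The proof of Theorem \ref{thm:polytopes} uses only the normals, and it does not need them to span the space positively. By a \emph{configuration} we mean a finite spanning set $N$ of nonzero vectors in a real vector space, no two on the same ray. We identify configurations that differ by a linear isomorphism and by positive rescalings of individual vectors. A subset $F\subseteq N$ is \emph{primitive} if it is linearly independent and $N\cap\pos F=F$, where $\pos$ denotes the positive hull. We call $N$ \emph{monotypic} if $\pos F_1\cap\pos F_2=\{0\}$ for all disjoint primitive subsets $F_1,F_2$. The name is justified by the following result.

\begin{theorem}[Conditions $M3'$ and $M4$ of {\cite[Theorem 1]{mss}}]\label{thm:mss}
	A polytope $P$ is monotypic if and only if the configuration $N(P)$ is monotypic. In that case $P$ is simple, and a set of facets has a common point exactly when their normals form a primitive set.
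\end{theorem}

Let $N$ be a configuration in $V$, let $a\in N$ and $k\ge1$. In $V\oplus\R^k$ put
\[
	G=\{e_1,\dots,e_k,\ a-e_1-\dots-e_k\},
\]
so that the elements of $G$ sum to $a$. \emph{Grafting} at $a$ produces $N\cup G$. If $a$ is \emph{extreme}, that is $a\notin\pos(N\setminus\{a\})$, then \emph{splitting} $a$ produces $(N\setminus\{a\})\cup G$. These are the effects of \eqref{eq:operation} on the normals, for $c>0$ and $c=0$ respectively. Finally, for $\ell\ge2$ and $q>0$ let
\[
	Z(\ell,q)=\{e_1,\dots,e_\ell,f_1,\dots,f_\ell\}\subset\R^\ell,\qquad f_i=qe_{i+1}-e_i.
\]
The \emph{basic} configurations are all configurations of dimension $1$ or $2$, and the $Z(\ell,q)$ with $\ell\ge3$. Our main result is the following general form of Theorem \ref{thm:polytopes}.

\begin{theorem}\label{thm:main}
	A configuration is monotypic if and only if it is obtained from a direct sum of basic configurations by splitting some extreme vectors and then grafting finitely many times.
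\end{theorem}

Theorem \ref{thm:polytopes} is the case of configurations that span positively. The opposite case, of configurations in an open halfspace, concerns point sets. A \emph{triangulation} of a finite set $X\subset\R^d$ is a geometric simplicial complex with union $\conv X$ and vertex set exactly $X$.

\begin{corollary}\label{cor:triangulations}
	A finite set $X$ that affinely spans $\R^d$ has only one triangulation if and only if $X\times\{1\}$ is obtained by splitting and grafting from a direct sum of single vectors, planar configurations in an open halfplane, and configurations $Z(\ell,q)$ with $\ell\ge3$ and $q>1$.
\end{corollary}

For $d=2$ this is the known list of planar sets without an empty convex quadrilateral, due to Eppstein and to Dujmovi\'c, Eppstein, Suderman and Wood; see \cite{desw} and \cite[Section 5]{eppstein}. That list has four infinite families and one exceptional type with six points. The latter is $Z(3,q)$, so it is the first member of an infinite series.

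Section \ref{sec:construction} shows that the constructed configurations are monotypic. Section \ref{sec:blocks} shows that the linear relations of a monotypic configuration are spanned by those of certain small subsets, called blocks. The main step comes in Section \ref{sec:overlap}: two blocks can overlap only as they do in a polygon, and Theorem \ref{thm:main} follows. The remaining statements are deduced in Section \ref{sec:consequences}. Section \ref{sec:blocks} borrows from toric Mori theory. The cone $\K$ there plays the role of the Mori cone, minimal non-primitive sets are the primitive collections of Batyrev \cite{batyrev}, and Proposition \ref{prop:span} and Lemma \ref{lem:block} are modelled on the treatment of extremal relations by Reid \cite{reid} and Casagrande \cite{casagrande}. We prove everything we use from that theory.

We end the introduction with dimension three. An operation with parameter $k$ is the same operation with parameter $1$ followed by $k-1$ splittings with parameter $1$. Hence a monotypic $3$-polytope has, up to an affine map, the normals of a prism, a wedge or a graft over a polygon, or those of a twisted cube. For example, the normals $(\pm1,0,1)$, $(0,\pm1,1)$, $(0,0,\pm1)$ arise from a segment by grafting twice at $(0,0,1)$. Four of them surround the normal of a parallelogram facet, which is the situation used in \cite{bui-generating} to illustrate a monotypic polytope that is not generating.

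\section{Monotypy of the constructed configurations}\label{sec:construction}
A \emph{relation} of $N$ is a vector $\rho\in\R^N$ with $\sum_{a\in N}\rho_aa=0$. The relations form a space $\Rel(N)$. It determines $N$ up to linear isomorphism, because the ambient space is $\R^N/\Rel(N)$. We write $\rho^+$ and $\rho^-$ for the sets on which $\rho$ is positive and negative.

Subsets of primitive sets are primitive. Therefore
\begin{equation}\label{eq:monotypic}
	\text{$N$ is monotypic}\iff\text{no relation $\rho\ne0$ has both $\rho^+$ and $\rho^-$ primitive.}
\end{equation}
A set $F$ fails to be primitive exactly when it has a \emph{witness}. By this we mean a nonzero relation $\rho$ with $\rho^+\subseteq F$ such that $\rho^-$ is either contained in $F$ or is a single element outside $F$.

After grafting or splitting, every relation is constant on $G$. The relations of a graft are spanned by $\Rel(N)$ and the relation $\sum_{g\in G}g-a=0$. The relations of a splitting are the \emph{pullbacks} of those of $N$, obtained by giving the coefficient of $a$ to each element of $G$. In particular, splitting $a$ does not affect which other vectors are extreme.

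\begin{proposition}\label{prop:operations}
	Direct sums, grafting and splitting preserve monotypy. The primitive sets are as follows.

	(i) A subset of a direct sum is primitive if and only if its part in each summand is primitive.

	(ii) A subset $F'$ of a graft is primitive if and only if $G\not\subseteq F'$ and $F=F'\setminus G$ is primitive in $N$.

	(iii) A subset $F'$ of a splitting is primitive if and only if $F$ is primitive in $N$, where $F=F'\setminus G$ if $G\not\subseteq F'$, and $F=(F'\setminus G)\cup\{a\}$ otherwise.
\end{proposition}
\begin{proof}
	Statement (i) is clear. In (ii) the conditions are necessary, as $a\in\pos G$. Suppose $G\not\subseteq F'$. A witness for $F'$ is constant on $G$, and $|G|\ge2$, so it vanishes on $G$. It is then a witness for $F$.

	In (iii), no witness has $a$ as its single negative element, because $a$ is extreme. No witness in the splitting has its single negative element in $G$, because $|G|\ge2$. So the witnesses for $F'$ are exactly the pullbacks of the witnesses for $F$.

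	Now take a relation $\rho$ of the new configuration with $\rho^+$ and $\rho^-$ primitive. In a direct sum it restricts to such a relation on each summand. In a graft it vanishes on $G$ by (ii), so it is such a relation of $N$. In a splitting it is the pullback of such a relation by (iii). In each case $\rho=0$ by \eqref{eq:monotypic}.
\end{proof}

\begin{proposition}\label{prop:basic}
	The basic configurations are monotypic. In $Z(\ell,q)$ the vectors $f_i$ are extreme. If $q<1$, the primitive subsets of $Z(\ell,q)$ are the sets that contain no pair $\{e_i,f_i\}$.
\end{proposition}
\begin{proof}
	In dimension at most $2$, the nonempty primitive sets are the single vectors and the pairs of consecutive vectors at an angle less than $\pi$. Monotypy is then evident.

	The relations of $Z(\ell,q)$ correspond to vectors $t\in\R^\ell$, with coefficient $t_i$ at $f_i$ and $t_i-qt_{i-1}$ at $e_i$. If $t_i<0\le t_{i-1}$, then the coefficient at $e_i$ is negative too. Hence $f_i$ is extreme.

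	Suppose that $\rho^+$ contains no pair $\{e_i,f_i\}$. Then $t_i>0$ implies $t_i\le qt_{i-1}$. Going around the cycle, we find that either all $t_i\le0$, or all $t_i>0$ and $q\ge1$.

	A pair $\{e_i,f_i\}$ is not primitive, since its positive hull contains $e_{i+1}$. For $q\ge1$ the set $\{f_1,\dots,f_\ell\}$ is not primitive either, since
	\begin{equation}\label{eq:cycle}
		\sum_{j=0}^{\ell-1}q^jf_{i+j}=(q^\ell-1)e_i.
	\end{equation}
	So if $\rho^+$ is primitive, then all $t_i\le0$. Applying this to $\rho$ and $-\rho$ proves monotypy.

	Finally, let $q<1$ and let $F$ contain no pair. For a witness $\rho$ of $F$, neither $\rho^+$ nor $\rho^-$ contains a pair. This gives $t=0$, so there is no witness.
\end{proof}

\section{Blocks and their relations}\label{sec:blocks}
In this section and the next, $N$ is a monotypic configuration. Fix a Euclidean norm on its ambient space. A \emph{positive combination} of a set is a linear combination in which every element has a strictly positive coefficient.\footnote{The positive combination of the empty set is $0$. The positive hull $\pos S$ consists, as usual, of the combinations with nonnegative coefficients.}

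Call a relation \emph{simple} if it has at most one negative coefficient, and let $\K$ be the convex cone generated by the simple relations. The simple relations form a finite union of polyhedral cones, so $\K$ is polyhedral. No two vectors of $N$ lie on one ray, so the triangle inequality gives
\begin{equation}\label{eq:norm}
	\sum_{a\in N}\rho_a\|a\|>0
\end{equation}
for every simple relation $\rho\ne0$. In particular $\K$ is pointed.

\begin{lemma}\label{lem:carrier}
	For each nonnegative $\lambda\in\R^N$ there is exactly one nonnegative $\lambda^*\in\R^N$ with primitive support such that $\sum\lambda^*_aa=\sum\lambda_aa$. Moreover, $\lambda-\lambda^*\in\K$ and $\supp\lambda^*\subseteq\pos(\supp\lambda)$.
\end{lemma}
\begin{proof}
	Uniqueness follows by applying \eqref{eq:monotypic} to the difference of two such vectors.

	Consider the nonnegative $\mu\in\R^N$ with $\lambda-\mu\in\K$ and $\supp\mu\subseteq\pos(\supp\lambda)$. They form a nonempty closed set, so one of them minimizes $\sum\mu_a\|a\|$. Let $F$ be its support. No simple relation $\rho\ne0$ has $\rho^+\subseteq F$, since otherwise $\mu-\epsilon\rho$ would be a better choice for small $\epsilon>0$, by \eqref{eq:norm}. Thus every linearly independent subset of $F$ is primitive, and $F$ supports no nonzero nonnegative relation.

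	If $F$ were dependent, a minimal dependent subset would carry a relation $\rho$ with $\rho^+$ and $\rho^-$ both nonempty. Both sets would be independent, hence primitive, against \eqref{eq:monotypic}. So $F$ is independent and therefore primitive, and we take $\lambda^*=\mu$.
\end{proof}

Thus each $x\in\pos N$ is a positive combination of exactly one primitive set, which we call its \emph{carrier} $\sigma(x)$. We use two consequences of the lemma.
\begin{itemize}
	\item[(C)] If $F$ is primitive and a positive combination of $F$ lies in $\pos S$, where $S\subseteq N$, then $F\subseteq\pos S$.
	\item[(K)] The cone $\K$ spans $\Rel(N)$, and it contains every relation $\rho$ with $\rho^-$ primitive.
\end{itemize}
To see (K), write $\rho=\lambda-\mu$ with $\lambda,\mu\ge0$ of disjoint supports. Then $\lambda^*=\mu^*$, so $\rho=(\lambda-\lambda^*)-(\mu-\mu^*)$. If $\rho^-$ is primitive, then $\mu=\mu^*$.

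We define two kinds of \emph{blocks} $A\subseteq N$.
\begin{itemize}
	\item $A$ is a block with \emph{apex} $b\in N\setminus A$ if $A$ is linearly independent, $b$ is a positive combination of $A$, and $N\cap\pos A=A\cup\{b\}$.
	\item $A$ is a block with \emph{apex} $0$ if $A$ is a minimal dependent set, $0$ is a positive combination of $A$, and no minimal non-primitive set other than $A$ meets $A$.
\end{itemize}
In both cases $A$ is a minimal non-primitive set with at least two elements. Writing the apex as a positive combination of $A$ gives a relation $R_A$, unique up to a factor.

\begin{proposition}\label{prop:span}
	The relations $R_A$ of the blocks span $\Rel(N)$.
\end{proposition}
\begin{proof}
	By (K), it suffices to show that a generator $R$ of an extreme ray of $\K$ is the relation of a block. Such an $R$ is simple. Every relation is a sum of relations of minimal support whose signs agree with its own, and for $R$ these are simple too. So the support of $R$ is a minimal dependent set. Put $A=R^+$.

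	Suppose $R^-=\{b\}$. Then $A$ is independent. For $w\in(N\cap\pos A)\setminus A$, take a relation $\rho$ with $\rho^+\subseteq A$ and $\rho^-=\{w\}$. Both $\rho$ and $R-\epsilon\rho$ are simple for small $\epsilon>0$. By extremality $\rho$ is a positive multiple of $R$, so $w=b$. Hence $A$ is a block with apex $b$.

	Suppose $R^-=\emptyset$, and let $C$ be a minimal non-primitive set that meets $A$. With $\lambda$ the indicator vector of $C$, the relation $\rho=\lambda-\lambda^*\in\K$ is nonzero and has $\rho^+\subseteq C$. For small $\epsilon>0$ we have $(R-\epsilon\rho)^-\subseteq C\setminus A$. This proper subset of $C$ is primitive, so $R-\epsilon\rho\in\K$ by (K). Again $\rho$ is a positive multiple of $R$, whence $A\subseteq C$. Since $A$ is not primitive, $A=C$. Hence $A$ is a block with apex $0$.
\end{proof}

The next lemma describes the primitive sets around an apex.

\begin{lemma}\label{lem:block}
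	Let $A$ be a block with apex $b\ne0$. Let $T\subseteq N$ be disjoint from $A\cup\{b\}$, with $T\cup\{b\}$ primitive. Then $D\cup T\cup\{b\}$ is primitive for every proper subset $D$ of $A$.
\end{lemma}
\begin{proof}
	Rescale so that $b=\sum_{a\in A}a$, and put $W=\spn A$. Since $A$ is independent, we have
	\begin{equation}\label{eq:not-in}
		b\notin\pos(U\cup A_0)\quad\text{if $U$ is independent modulo $W$ and $A_0\subsetneq A$.}
	\end{equation}

	We first show that $T$ is independent modulo $W$. Otherwise take a subset $T_0\subseteq T$ that is minimal dependent modulo $W$, and write
	\[
		\sum_{t\in T_0}\gamma_tt=\sum_{a\in A}\alpha_aa
	\]
	with all $\gamma_t\ne0$. If the $\gamma_t$ have the same sign, say positive, then adding a large multiple of $b$ gives a positive combination of $T_0\cup\{b\}$ in $\pos A$. By (C) we get $T_0\subseteq\pos A$, which the definition of a block excludes.

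	So $T_0=T_+\sqcup T_-$ according to sign, with both parts nonempty. The $\alpha_a$ are not all zero, since $T$ is independent. Changing all signs if necessary, we may assume $M=\max_a\alpha_a>0$. Then
	\[
		Mb+\sum_{t\in T_-}|\gamma_t|t=\sum_{t\in T_+}\gamma_tt+\sum_{a\in A}(M-\alpha_a)a.
	\]
	By (C), $b\in\pos(T_+\cup A_0)$ with $A_0=\{a:\alpha_a<M\}$. This contradicts \eqref{eq:not-in}, because $T_+$ is independent modulo $W$ by the minimality of $T_0$.

	As $D\cup\{b\}$ is independent, we now know that $D\cup T\cup\{b\}$ is independent. Let $w\in N$ lie in its positive hull, say
	\[
		w=\sum_{a\in A}\alpha_aa+\beta b+\sum_{t\in T}\gamma_tt
	\]
	with nonnegative coefficients and $\alpha_a=0$ for $a\notin D$. If all $\gamma_t$ vanish, then $w\in A\cup\{b\}$, and comparing coefficients in the basis $A$ gives $w\in D\cup\{b\}$. If all $\alpha_a$ vanish, then $w\in T\cup\{b\}$ by primitivity. In the remaining case $w\notin W$ and $M=\max_a\alpha_a>0$, and
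	\[
		(M+\beta)b+\sum_{t\in T}\gamma_tt=w+\sum_{a\in A}(M-\alpha_a)a.
	\]
	Now (C) contradicts \eqref{eq:not-in} with $U=\{w\}$.
\end{proof}

We also need carriers modulo a vector of $N$.

\begin{lemma}\label{lem:modulo}
	Let $b\in N$, $S\subseteq N$ and $x\in\pos S+\R b$. There is exactly one set $\sigma_b(x)\subseteq N\setminus\{b\}$ such that $\sigma_b(x)\cup\{b\}$ is primitive and $x$ is congruent modulo $\R b$ to a positive combination of $\sigma_b(x)$. It satisfies $\sigma_b(x)\subseteq\pos(S\cup\{b\})$. In particular, $|\sigma_b(z)|\le1$ for $z\in N$.
\end{lemma}
\begin{proof}
	For large $t$ we have $x+tb\in\pos(S\cup\{b\})$. Some primitive set $F\subseteq\pos(S\cup\{b\})$ is the carrier of $x+tb$ for a sequence of values $t\to\infty$. Then $b\in\pos F$, so $b\in F$, and $F\setminus\{b\}$ has the required properties. Conversely, any set with these properties equals $\sigma(x+tb)\setminus\{b\}$ for all large $t$, which gives uniqueness. For the last claim, $\sigma_b(z)\cup\{b\}$ is an independent subset of $\spn\{z,b\}$.
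\end{proof}

We say that $y$ lies \emph{between} two linearly independent vectors if it is a positive combination of them. A vector $y\in N$ is a \emph{screen} for $b\in N$ if it lies between $b$ and some $z\in N$.

\begin{lemma}\label{lem:screens}
	A primitive set that contains $b$ contains at most one screen for $b$.
\end{lemma}
\begin{proof}
	Suppose $\{b,y_1,y_2\}$ is primitive, with $y_1\ne y_2$, and $y_i=c_ib+d_iz_i$ with $z_i\in N$ and $c_i,d_i>0$. A vector $w\in N$ between $y_1$ and $z_2$ would have $\sigma_b(w)=\{y_1,y_2\}$, against Lemma \ref{lem:modulo}. So $\{y_1,z_2\}$ is primitive, and likewise $\{y_2,z_1\}$. These two sets are disjoint, but
	\[
		c_2y_1+c_1d_2z_2=c_1y_2+c_2d_1z_1.
	\]
	This contradicts monotypy.
\end{proof}

\section{Overlapping blocks and the classification}\label{sec:overlap}
If the blocks were pairwise disjoint, Proposition \ref{prop:span} would give the structure of $N$ almost at once. They need not be. For five consecutive normals $s,b,x,b',s'$ of a polygon with small angles between them, the blocks $\{s,x\}$ and $\{x,s'\}$ have apexes $b$ and $b'$ and share the element $x$. We show that every overlap looks like this, except that some of $s,x,s'$ may have been split.

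\begin{proposition}\label{prop:overlap}
	Let $A\ne A'$ be blocks with $I=A\cap A'\ne\emptyset$, and put $S=A\setminus A'$ and $S'=A'\setminus A$. Their apexes $b,b'$ are distinct elements of $N\setminus(A\cup A')$. Write
	\[
		b=u+v,\qquad b'=u'+v',
	\]
	where $u,u'$ are positive combinations of $I$, and $v,v'$ are positive combinations of $S,S'$ respectively. Then $u'$ is a positive multiple of $u$, the vectors $u,v,v'$ span a plane $L$, and one of the following holds.

	(i) $I=\{x\}$, and $x$ lies between $b$ and $b'$.

	(ii) $S=\{s\}$ and $S'=\{s'\}$, where $s$ lies between $b$ and $s'$, and $s'$ lies between $b'$ and $s$.
\end{proposition}
\begin{proof}
	Both blocks are minimal non-primitive sets. So $S$ and $S'$ are nonempty, and neither apex is $0$. Suppose $b\in A'$ or $b=b'$. Then $S'\cup\{b\}$ is primitive: in the first case it is a proper subset of $A'$, and in the second we apply Lemma \ref{lem:block} to $A'$. Lemma \ref{lem:block} for $A$ now shows that $I\cup S'\cup\{b\}$ is primitive. This is absurd, as the set contains $A'$. By symmetry, the claim about the apexes follows.

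	Suppose first that $S\not\subseteq\sigma_b(v')$. Write $\sigma_b(v')=D\sqcup T$ with $D\subseteq A$ and $T\cap A=\emptyset$. Modulo $\R b$, the vector $b'=u'+v'$ is a positive combination of $I\cup D\cup T$. Since $I\cup D$ is a proper subset of $A$, Lemma \ref{lem:block} gives
	\[
		\sigma_b(b')=I\cup D\cup T.
	\]
	By Lemma \ref{lem:modulo} this set is a single element $x$, and $x\in\pos\{b,b'\}$. So $I=\{x\}$ and (i) holds. Moreover $\sigma_b(v')\subseteq\{x\}$, so $v'$ lies in the plane $L=\spn\{b,x\}$. The vectors $u,u'$ are positive multiples of $x$, and $v=b-u\in L$. The proposition holds in this case, and by symmetry also when $S'\not\subseteq\sigma_{b'}(v)$.

	It remains to consider the case
	\[
		S\subseteq\sigma_b(v'),\qquad S'\subseteq\sigma_{b'}(v).
	\]
	The set $\sigma_b(v')\cup\{b\}$ is independent and lies in $\spn(S'\cup\{b\})$. Hence $|S|\le|\sigma_b(v')|\le|S'|$, and by symmetry equality holds. It follows that $\sigma_b(v')=S$, and that $S\cup\{b\}$ and $S'\cup\{b\}$ are bases of the same subspace of $\spn A$.

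	Every vector of $\spn A$ is congruent modulo $\R b$ to a positive combination of a proper subset of $A$. By Lemmas \ref{lem:block} and \ref{lem:modulo}, for each $s'\in S'$ we therefore have $\sigma_b(s')=\{\pi(s')\}$ for some $\pi(s')\in A$, and $\pi(s')$ lies between $b$ and $s'$. The set $\pi(S')$ has at most $|S|$ elements, so it is a proper subset of $A$. As $v'$ is congruent to a positive combination of $\pi(S')$, we obtain
	\[
		\pi(S')=\sigma_b(v')=S.
	\]
	Thus every element of $S$ is a screen for $b$. Since $S\cup\{b\}$ is primitive, Lemma \ref{lem:screens} gives $|S|=|S'|=1$. We have shown that $s$ lies between $b$ and $s'$, and the rest of (ii) follows by symmetry.

	The plane $L=\spn\{s,s'\}$ contains $b,b',v,v'$, hence also $u,u'$. Since $b\notin\spn I$, the intersection $L\cap\spn I$ is a line. So $u'$ is a multiple of $u$, and the factor is positive because $I$ is independent.
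\end{proof}

Call a block \emph{overlapping} if it meets another block. In both cases of Proposition \ref{prop:overlap}, one of the two sets $A\cap A'$ and $A\setminus A'$ consists of a single screen $y$ for $b$, and $L=\spn\{b,y\}$. If $|A|=2$, then $L=\spn A$. If $|A|\ge3$, any two elements of $A$ form a primitive set together with $b$, so $y$ is the only screen for $b$ in $A$. In either case $L$ does not depend on the choice of $A'$. We call it the \emph{plane of $A$}. Two distinct blocks that meet have the same plane. Let $\mathcal L$ be the set of all planes of overlapping blocks.

Let $A$ be an overlapping block with $|A|\ge3$, plane $L$ and screen $y$. We call $G=A\setminus\{y\}$ a \emph{cluster} of $L$. Write $b=\alpha y+w_G$, where $w_G\in L$ is a positive combination of $G$. If another block $A'$ meets $G$, then $A\cap A'=G$, since $A\cap A'$ is either $\{y\}$ or $G$. Then $G$ is also the cluster of $A'$, and by Proposition \ref{prop:overlap} the block $A'$ gives the same $w_G$ up to a positive factor. So distinct clusters are disjoint, each belongs to one plane, and we may rescale so that
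\[
	w_G=\sum_{g\in G}g
\]
for every cluster. As $b\notin\spn G$, we have $L\cap\spn G=\R w_G$, so $G\cap L=\emptyset$. The carrier of $w_G$ is $G$, and (C) gives
\begin{equation}\label{eq:outside}
	w_G\notin\pos(N\cap L).
\end{equation}

For $L\in\mathcal L$ define
\[
	N_L=(N\cap L)\cup\bigcup_GG,\qquad M_L=(N\cap L)\cup\{w_G\}_G,
\]
where $G$ runs over the clusters of $L$. The vectors of $M_L$ have distinct carriers, so $M_L$ is a configuration in $L$. Each relation of $M_L$ pulls back to a relation of $N_L$. Let $\Rel_L$ be the space of these pullbacks.

An \emph{$L$-block} is a block that either is overlapping with plane $L$, or has two elements and spans $L$. Such a block determines $L$, it is contained in $N_L$, and its relation belongs to $\Rel_L$. Any block that meets an $L$-block is again an $L$-block.

\begin{lemma}\label{lem:cover}
	For $L\in\mathcal L$, the set $N_L$ is the union of the $L$-blocks.
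\end{lemma}
\begin{proof}
	Every cluster of $L$ lies in an $L$-block, so it suffices to treat the elements $r_1,\dots,r_m$ of $N\cap L$. Fix two distinct blocks $A,A'$ that meet and have plane $L$, with the notation of Proposition \ref{prop:overlap}.

	Suppose $\pos(N\cap L)=L$. By \eqref{eq:outside}, $L$ has no cluster, so $|A|=|A'|=2$. Then $A\cup A'\cup\{b,b'\}$ consists of five elements of $N\cap L$, and $m\ge5$. Number the $r_i$ in cyclic order. The angles from $r_{i-2}$ to $r_i$ and from $r_i$ to $r_{i+2}$ sum to less than $2\pi$, so one of them is less than $\pi$. The corresponding pair is an $L$-block containing $r_i$.

	Otherwise $N\cap L$ lies in a closed halfplane, and we number the $r_i$ in linear order. If $m\ge4$, then for each $i$ at least one of $r_{i-2},r_{i+2}$ exists. It makes an angle less than $\pi$ with $r_i$, so again the pair is an $L$-block.

	If $m\le3$, case (ii) of Proposition \ref{prop:overlap} cannot occur, as it provides four elements $b,s,s',b'$ of $N\cap L$. So $N\cap L=\{b,x,b'\}$ with $x$ between $b$ and $b'$. Then $\{b,b'\}$ is an $L$-block, and $x$ lies in the $L$-block $A$.
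\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	The condition is sufficient by Propositions \ref{prop:operations} and \ref{prop:basic}. For necessity, let $N$ be monotypic. Call a block \emph{ordinary} if it is not an $L$-block for any $L\in\mathcal L$. An ordinary block meets no other block. By Lemma \ref{lem:cover}, the sets $N_L$ and the ordinary blocks are pairwise disjoint. Together with the singletons of the remaining vectors, they partition $N$ into \emph{pieces}. Proposition \ref{prop:span} gives
	\begin{equation}\label{eq:relations}
		\Rel(N)=\sum_{L\in\mathcal L}\Rel_L+\sum_{A\text{ ordinary}}\R R_A.
	\end{equation}

	Draw an arrow from each ordinary block with nonzero apex to the piece that contains its apex. There are no loops, and each piece has at most one outgoing arrow.

	Suppose a piece $A$ has an outgoing arrow and no incoming arrow. Then $R_A$ is the only term of \eqref{eq:relations} that involves elements of $A$. Hence $\Rel(N\setminus A)$ is the sum of the other terms, and $\Rel(N)=\Rel(N\setminus A)\oplus\R R_A$. After rescaling $A$, this says that $N$ is obtained from $N\setminus A$ by grafting at the apex of $A$. We delete $A$ and repeat this step as long as possible. Formula \eqref{eq:relations} stays valid for the remaining pieces.

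	At the end, every piece with an outgoing arrow also has an incoming one. Counting arrows shows that each of these pieces has exactly one incoming arrow and that the other pieces have none. So the remaining graph consists of isolated pieces and disjoint directed cycles. By \eqref{eq:relations}, the remaining configuration is the direct sum of the configurations formed by these components. We check that each of them is a basic configuration with some extreme vectors split.

	A singleton is a configuration of dimension $1$. A block with apex $0$ is $\{e,-e\}$, with one vector split if the block has more than two elements.

	For a piece $N_L$, we now know that $\Rel(N_L)=\Rel_L$. So $N_L$ is obtained from the planar configuration $M_L$ by splitting each $w_G$ into $G$, provided that $w_G$ is extreme in $M_L$. If it were not, then $w_G\in\pos(N_L\setminus G)$, and (C) would give $G\subseteq\pos(N_L\setminus G)$. Expressing one element of $G$ in this way yields a relation of $N_L$ that is not constant on $G$, which is impossible.

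	Finally, consider a cycle of ordinary blocks $A_1,\dots,A_\ell$ with $\ell\ge2$, where $b_{i+1}\in A_{i+1}$ is the apex of $A_i$. After rescaling, their relations read
	\[
		b_i+\sum_{g\in A_i\setminus\{b_i\}}g=q_ib_{i+1},\qquad q_i>0.
	\]
	Multiplying each $A_i$ by $t_i>0$ replaces $q_i$ by $q_it_i/t_{i+1}$. So we may make all $q_i$ equal to their geometric mean $q$. These relations span the relation space of the component. It is therefore $Z(\ell,q)$, with $e_i=b_i$ and with the extreme vector $f_i$ split into $A_i\setminus\{b_i\}$ whenever this set has more than one element. The configuration $Z(\ell,q)$ is basic, since for $\ell=2$ it is planar.

	Restoring the deleted blocks in reverse order completes the proof.
\end{proof}

\section{Polytopes, illumination and triangulations}\label{sec:consequences}
A configuration spans positively if and only if it has a relation with all coefficients positive. It lies in an open halfspace if and only if it has no nonzero nonnegative relation. By the description of relations in Section \ref{sec:construction}, each of these two properties holds after a splitting or a graft exactly when it holds before. Each holds for a direct sum exactly when it holds for all summands.

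For $q<1$, the configuration $Z(\ell,q)$ spans positively by \eqref{eq:cycle}. For $q\ge1$ it does not, because the sum of the coordinates is nonnegative on it. This functional and \eqref{eq:cycle} also show that it lies in an open halfspace exactly when $q>1$.

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
	The normals of a twisted cube form $-Z(\ell,q)$. So the basic configurations that span positively are the sets of normals of segments, polygons and twisted cubes. Products, wedges over extreme facets and grafts act on the normals by direct sums, splitting and grafting. The theorem now follows from Theorems \ref{thm:mss} and \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
	By Theorem \ref{thm:mss} and Proposition \ref{prop:operations}, a graft multiplies the combinatorial type by a simplex. A wedge over a facet of a product changes only one factor, and a wedge over a simplex is a simplex. Segments, triangles and quadrilaterals are combinatorially products of simplices. So are twisted cubes, which are combinatorial cubes by Proposition \ref{prop:basic}.

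	It remains to consider a polygon with normals $r_1,\dots,r_m$ in cyclic order, where $m\ge5$. If $r_i$ is extreme, the angle from $r_{i-1}$ through $r_i$ to $r_{i+1}$ is at least $\pi$. For two nonadjacent normals these angles sum to less than $2\pi$. So there are at most two extreme edges, and if there are two, they are adjacent. The factor is therefore of type $W(m;j,k)$.

	Conversely, take an $m$-gon whose normals are $-e_1$, $-e_2$ and $m-2$ vectors in the open positive quadrant. The normals $-e_1,-e_2$ are adjacent and extreme, so every $W(m;j,k)$ has a monotypic realization. Simplices are monotypic, and products preserve monotypy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hadwiger}]
	A direction illuminates a boundary point if and only if it has negative inner product with the normals of all facets through that point. By Theorem \ref{thm:mss}, the illumination number of a monotypic polytope with normals $N$ is thus the least size $\iota(N)$ of a family of linear functionals such that, on each primitive set, some member is negative. For a direct sum, $\iota$ is at most the product of its values on the summands.

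	Let $N'$ arise from $N$ by grafting at $a$ or splitting $a$, with parameter $k$. Take an optimal family for $N$. It contains some $d_0$ with $d_0(a)<0$, and we extend $d_0$ so that it is negative on all of $G$. For every other member $d$ and every $g\in G$, let $d_g$ be the extension of $d$ that equals $-\epsilon$ on $G\setminus\{g\}$. Then $d_g(g)=d(a)+k\epsilon$.

	Let $F'$ be primitive in $N'$, let $F$ be as in Proposition \ref{prop:operations}, and let the member $d$ be negative on $F$. If $d=d_0$, its extension is negative on $F'$. If $d\ne d_0$ and some $g\in G$ is not in $F'$, then $d_g$ is negative on $F'$. Otherwise $a\in F$, and every $d_g$ is negative on $F'$ once $\epsilon>0$ is small. Therefore
	\[
		\iota(N')\le(k+1)(\iota(N)-1)+1<2^k\iota(N).
	\]

	A segment needs $2$ directions, a parallelogram needs $4$, and any other polygon needs $3$ by Levi's theorem \cite{levi}. For $q<1$, the configuration $Z(\ell,q)$ has $2^\ell$ maximal primitive sets, each linearly independent. The functional with $d(e_1)=-q/2$ and $d(e_i)=-1$ for $i\ne1$ is also negative on $f_1$, so it serves two of them. Hence $\iota(Z(\ell,q))<2^\ell$.

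	Theorem \ref{thm:main} now gives $\iota(N)\le2^n$. Equality requires that no splitting or graft is used and that every summand comes from a segment or a parallelogram. The polytope is then a parallelotope.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangulations}]
	Identify $X$ with the configuration $X\times\{1\}$, which lies in an open halfspace. By Theorem \ref{thm:main} and the remarks at the start of this section, it suffices to show that $X$ has only one triangulation if and only if it is monotypic.

	The vertex set of each simplex of a triangulation is primitive. Conversely, every nonempty primitive set $F$ occurs in some triangulation. To see this, take an affine function $g$ that agrees with $\|x\|^2$ on $F$, and lift $X$ by the heights
	\[
		\dist(x,\conv F)+\epsilon(\|x\|^2-g(x)).
	\]
	This function is strictly convex and vanishes on $F$. For small $\epsilon>0$ it is positive on $X\setminus F$. So all lifted points are vertices of the lower hull, and $F$ is the vertex set of a lower face that is a simplex. Both properties survive a small generic change of the heights, after which the lower hull projects to a triangulation.

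	If the triangulation is unique, it therefore contains all primitive sets. Disjoint primitive sets then have disjoint convex hulls, so $X$ is monotypic. If $X$ is monotypic, consider any triangulation and any nonempty primitive set $F$. The barycenter of $F$ lies in the relative interior of some simplex of the triangulation, and by the uniqueness of carriers its vertex set is $F$. So every triangulation consists of exactly the primitive sets.
\end{proof}

\begin{remark}
	Consider a projective $\mathbb Q$-factorial toric variety with fan $\Sigma$. A divisor class lies in the interior of the movable cone when its polytope has a facet for every ray of $\Sigma$, and in the interior of the nef cone when its polytope has normal fan $\Sigma$; see \cite[Chapter 15]{cls}. The two cones therefore coincide exactly when the rays of $\Sigma$ form a monotypic configuration. Thus Theorem \ref{thm:main} also describes the fans of all such varieties whose nef and movable cones are equal.
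\end{remark}

\end{document}
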